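\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[AR Subshifts: Uniform Absence of Eigenvalues]{Arnoux-Rauzy Subshifts: Palindromic Prefixes, Traces, and Uniform Absence of Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which elements of an Arnoux-Rauzy subshift over $k$ symbols give rise to a Schr\"odinger operator with eigenvalues. For every such subshift and every choice of potential values, we exclude eigenvalues outside $k+1$ explicit orbits. For the Tribonacci subshift, for its analogues on $k$ symbols, and for almost every Arnoux-Rauzy subshift, we show that the spectrum is purely singular continuous for every element. The first result follows from a general one: if a subshift is generated by a sequence whose consecutive palindromic prefixes have lengths $\ell < \ell' \le 2\ell+1$, then only its reflection symmetric elements can have eigenvalues.
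\end{abstract}

\maketitle

\section{Introduction}

A one-dimensional quasicrystal is usually modeled by a family of Schr\"odinger operators, one for each element of a minimal aperiodic subshift. All members of the family have the same spectrum, and none has absolutely continuous spectrum \cite{k,ls}. To determine the spectral type it therefore remains to decide whether there are eigenvalues. The answer may depend on the element, so one distinguishes between generic, almost sure, and uniform results.

The first two kinds are obtained from local symmetries. Long palindromes exclude eigenvalues for a generic element \cite{hks}, and sufficiently frequent cubes exclude them for almost every element \cite{dp,g}. Neither argument reaches all elements, and uniform results are much rarer. The central one is due to Damanik, Killip, and Lenz \cite{dkl}, who treated all Sturmian potentials. Others concern quasi-Sturmian potentials \cite{dl1}, the period doubling subshift \cite{d}, and certain Toeplitz subshifts \cite{dlq}. The Sturmian proof combines squares with the fact that the traces of the basic transfer matrices are bounded on the spectrum \cite{bist,s}. This bound comes from an invariant that is particular to two symbols.

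Arnoux-Rauzy (AR) subshifts \cite{ar} generalize Sturmian subshifts to $k$ symbols, the Tribonacci subshift being the basic example. Their spectral theory was initiated by Damanik and Zamboni \cite{dz}. They proved generic absence of eigenvalues in all cases. They proved almost sure absence for the Tribonacci subshift, and whenever the index sequence has infinitely many runs of length two. They also obtained zero-measure spectrum in the linearly recurrent case, which was extended in \cite{dl2}. To our knowledge, uniform absence of eigenvalues has remained open for the Tribonacci subshift, and there has been no method that treats all elements of a general AR subshift with $k \ge 3$.

Call a two-sided sequence palindromic if it is invariant under a reflection of $\Z$. We prove the following, for arbitrary non-constant potential values:

\begin{itemize}

\item Every AR subshift over $k$ symbols has purely singular continuous spectrum for all elements outside its $k+1$ palindromic orbits (Theorem~\ref{arthm}).

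\item The spectrum is purely singular continuous for every element in the Tribonacci and $k$-bonacci cases, and for almost every index sequence (Theorem~\ref{allthm} and Corollary~\ref{allcoro}).

\item Non-palindromic elements have no eigenvalues in any subshift generated by a sequence with abundant palindromic prefixes (Theorem~\ref{mainthm}). In this generality the palindromic elements have to be excluded (Proposition~\ref{example}).

\end{itemize}
We leave the $k+1$ palindromic orbits undecided for those AR subshifts that are not covered by Theorem~\ref{allthm}.

The proof needs neither squares nor bounded traces. We show that two nested palindromes covering the origin prevent a solution from being small at three particular sites, unless a certain trace is large. An eigenfunction therefore forces a whole sequence of traces to diverge. We then show that this divergence happens only outside the spectrum. The idea of reflecting a solution in a palindrome goes back to Jitomirskaya and Simon \cite{js} and to Hof, Knill, and Simon \cite{hks}; see \cite{dgr} for a half-line criterion based on it. Our first step resembles the two-block version of Gordon's lemma, and our second step is modeled on the escape argument of S\"ut\H{o} \cite{s}.

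Section~2 collects the combinatorial facts we need. Traces are studied in Section~3 and nested palindromes in Section~4, where the general theorem is proved. Section~5 contains the example, and Section~6 the applications to AR subshifts.

\section{Basic Properties of Sequences with Abundant Palindromic Prefixes}

In this section we define our class of subshifts and show that in each of their elements, the origin is covered by a chain of nested palindromes.

Let $\A$ be a finite alphabet and let $x \in \A^\N$ be a non-periodic sequence with infinitely many palindromic prefixes. List all of them by increasing length as $\varepsilon = w_1, w_2, w_3, \ldots$. We say that $x$ has \emph{abundant palindromic prefixes} if there is $n_0$ such that
\begin{equation}\label{abundant}
|w_{n+1}| \le 2|w_n| + 1 \quad \mbox{for } n \ge n_0.
\end{equation}
This notion, with $n_0 = 1$, and the description \eqref{doubling} below are due to Fischler \cite{f}. The characteristic sequence of an AR subshift is an example; see Section~6. So is the limit of any recursion $v_{n+1} = (v_n a_n)^{m_n} v_n$, with $v_1 = \varepsilon$, $a_n \in \A$, and $m_n \ge 1$, provided it is not periodic. These limits generate the simple Toeplitz subshifts, which include the period doubling subshift and the subshift associated with Grigorchuk's group in \cite{gln}.

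From now on we assume \eqref{abundant}, and we let $X$ be the set of all $\omega \in \A^\Z$ whose factors are factors of $x$.

The word $w_n$ is both a prefix and a suffix of $w_{n+1}$. Define $T_n$ and $q_n$ by
$$
w_{n+1} = T_n w_n, \qquad q_n = |T_n|.
$$
Then $q_n$ is a period of $w_{n+1}$. As $x$ is not periodic, we have $q_n \to \infty$.

Let $n \ge n_0$. By \eqref{abundant}, the two copies of $w_n$ in $w_{n+1}$ are either separated by one letter $a$, or they overlap in a possibly empty word. The overlap is a central factor of $w_{n+1}$ and a proper prefix of $w_n$, so it equals $w_j$ for some $j < n$. We put $j(n) = a$ in the first case and $j(n) = j$ in the second. Thus,
\begin{equation}\label{doubling}
T_n = w_n a \; \mbox{ if } j(n) = a, \qquad w_n = T_n w_j \; \mbox{ if } j(n) = j.
\end{equation}
In both cases $j(n)$ belongs to the disjoint union
$$
\J_n = \A \sqcup \{1, \ldots, n-1\}.
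$$

Fix $\omega \in \A^\Z$. By an interval we mean a set $I = [p,r] \cap \Z$ with integers $p \le r$, written simply as $[p,r]$. We say that $I$ \emph{carries} the word $\omega_{p+1} \ldots \omega_r$, so the points of $I$ label the positions between letters. We call $I$ palindromic if this word is a palindrome, and we put
$$
c(I) = p + r.
$$
The sequence $\omega$ is \emph{palindromic} if there is $c \in \Z$ with $\omega_{c+1-l} = \omega_l$ for every $l$.

\begin{lemma}\label{chain}
For every $\omega \in X$, there are intervals $I_{n_0} \subset I_{n_0+1} \subset \cdots$ containing $0$ such that $I_n$ carries $w_n$ and shares an endpoint with $I_{n+1}$. We have $|c(I_{n+1}) - c(I_n)| = q_n$. If $\omega$ is not palindromic, then $|c(I_n)| \to \infty$.
\end{lemma}

\begin{proof}
Suppose $[p,r]$ carries $w_{n+1}$, where $n \ge n_0$. Then $[p, p+|w_n|]$ and $[r - |w_n|, r]$ both carry $w_n$, and by \eqref{abundant} their union is $[p,r]$.

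Fix $N \ge n_0$. The word carried by $[-|w_N|, |w_N|]$ occurs in $w_L$ for some $L \ge N$. Place $w_L$ so that this occurrence lies on $[-|w_N|, |w_N|]$. Now pass from $w_L$ to $w_{L-1}, w_{L-2}, \ldots$, each time choosing one of the two subintervals above that contains $0$. From level $N$ downward, the chosen intervals lie in $[-|w_N|, |w_N|]$, so they carry the same words in $\omega$. This gives a chain $I_{n_0} \subset \cdots \subset I_N$ for every $N$. There are only finitely many candidates for each $I_n$, so K\"onig's lemma gives an infinite chain.

The formula for $|c(I_{n+1}) - c(I_n)|$ is immediate. If $c(I_n) = c$ for infinitely many $n$, then $\omega_{c+1-l} = \omega_l$ for every $l$, since $|w_n| \to \infty$.
\end{proof}

In particular, every element of $X$ contains every factor of $x$. Hence $X$ is minimal and contains no periodic sequence. A sequence with two centers of symmetry is periodic. The sets of elements that are symmetric about different centers are therefore disjoint, and the palindromic elements form a null set for every invariant probability measure.

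\section{Traces and the Spectrum}

In this section we describe the spectrum in terms of the traces over the words $T_n$.

Fix $f : \A \to \R$. For $\omega \in X$, the operator $H_\omega$ acts in $\ell^2(\Z)$ by
$$
(H_\omega u)(l) = u(l+1) + u(l-1) + f(\omega_l) u(l).
$$
By minimality, its spectrum $\Sigma$ does not depend on $\omega$. For $E \in \R$, a \emph{solution} is a real sequence $u$, not necessarily in $\ell^2$, with $H_\omega u = Eu$. We write $U(l) = (u(l+1), u(l))^T$, and we denote the Euclidean norm of this vector by $\|u\|_l$. Let
$$
M(a) = \begin{pmatrix} E - f(a) & -1 \\ 1 & 0 \end{pmatrix}, \qquad M(a_1 \ldots a_m) = M(a_m) \cdots M(a_1).
$$
If $[p,r]$ carries $v$, then $U(r) = M(v) U(p)$. Put
$$
t_n = t_n(E) = \tfrac12 \tr M(T_n).
$$

\begin{theorem}\label{tracethm}
We have $E \notin \Sigma$ if and only if $|t_n(E)| \to \infty$.
\end{theorem}

We first derive a recursion. Let $G_n = M(w_n)$ for $n \in \N$ and $G_a = M(a)^{-1}$ for $a \in \A$. For $\alpha, \beta \in \A \sqcup \N$, let
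$$
y(\alpha,\beta) = \tfrac12 \tr ( G_\alpha^{-1} G_\beta ).
$$
This is a polynomial in $E$. Since all the matrices have determinant one, we have $y(\alpha,\beta) = y(\beta,\alpha)$ and $y(\alpha,\alpha) = 1$.

Let $n \ge n_0$. By \eqref{doubling}, $G_n = G_{j(n)} M(T_n)$. We also have $G_{n+1} = G_n M(T_n)$. Consequently,
\begin{equation}\label{tn}
t_n = y(j(n), n) = y(n, n+1).
\end{equation}
The Cayley-Hamilton theorem gives $G_{n+1} = G_{j(n)} M(T_n)^2 = 2 t_n G_n - G_{j(n)}$. Hence, for every $\alpha$,
\begin{equation}\label{recursion}
y(\alpha, n+1) = 2 t_n \, y(\alpha, n) - y(\alpha, j(n)).
\end{equation}

Let $N \ge n_0$. We call a set $\K \subseteq \J_N$ \emph{$N$-complete} if it contains every element of $\J_N$ that is of the form $j(n)$ with $n \ge N$. This property does not involve the energy.

\begin{lemma}\label{escape}
Suppose that $\K$ is $N$-complete and
\begin{equation}\label{region}
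|y(\alpha,\beta)| < |y(\alpha,N)| \, |y(\beta,N)| \quad \mbox{for all } \alpha, \beta \in \K.
\end{equation}
Then $|t_n| > 1$ for every $n \ge N$.
\end{lemma}

\begin{proof}
We have $j(N) \in \K$, and \eqref{region} with $\alpha = \beta = j(N)$ gives $|t_N| > 1$. For $\alpha \in \K$, \eqref{recursion} and \eqref{region} give
$$
|y(\alpha,N+1)| \ge 2|t_N| \, |y(\alpha,N)| - |y(\alpha,j(N))| > |t_N| \, |y(\alpha,N)|.
$$
The set $\K \cup \{N\}$ is $(N+1)$-complete, and we claim that it satisfies \eqref{region} with $N+1$ in place of $N$. For pairs from $\K$ this holds because the right-hand side has increased. Since $y(N,N+1) = t_N$, the conditions for the new pairs read
$$
|y(\alpha,N)| < |y(\alpha,N+1)| \, |t_N| \quad \mbox{and} \quad 1 < t_N^2,
$$
and both are true. The assertion follows by induction.
\end{proof}

The next lemma shows that divergence of the $t_n$ alone rules out cancellation in \eqref{recursion} for all the indices that matter.

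\begin{lemma}\label{enter}
If $|t_n| \to \infty$, then there are $N$ and an $N$-complete set $\K$ for which \eqref{region} holds.
\end{lemma}

\begin{proof}
Choose $N_0 \ge n_0$ such that $|t_n| \ge 1$ for $n \ge N_0$. Let $B \ge 1$ be the maximum of $|y(\alpha,\beta)|$ over $\alpha, \beta \in \J_{N_0}$. For $n \ge N_0$ and $\alpha \in \J_n$, put
$$
m_n(\alpha) = \max \{ B, |y(\alpha,n)| \}.
$$
We claim that for all $n \ge N_0$ and $\alpha, \beta \in \J_n$,
\begin{align}
|y(\alpha,\beta)| & \le \max \{ m_n(\alpha), m_n(\beta) \}, \label{inv1} \\
m_{n+1}(\alpha) & \ge m_n(\alpha). \label{inv2}
\end{align}

For $n = N_0$, \eqref{inv1} holds by the choice of $B$. Assume \eqref{inv1} for some $n$. If $m_n(\alpha) = B$, then \eqref{inv2} is trivial. Otherwise $|y(\alpha,n)| > B$, and \eqref{inv1} with $\beta = j(n)$ yields
$$
|y(\alpha,j(n))| \le \max \{ |y(\alpha,n)|, |t_n| \} \le |t_n| \, |y(\alpha,n)|.
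$$
By \eqref{recursion}, $|y(\alpha,n+1)| \ge |t_n| \, |y(\alpha,n)|$, and \eqref{inv2} follows. This in turn gives \eqref{inv1} at level $n+1$ for pairs from $\J_n$. For the new pairs we have $|y(\alpha,n)| \le m_n(\alpha) \le m_{n+1}(\alpha)$ and $y(n,n) = 1 \le B$. The claim is proved.

Call $\alpha \in \J_n$ large at time $n$ if $|y(\alpha,n)| > B$. By \eqref{inv2}, a large index stays large. Choose $N_1 \ge N_0$ such that $|t_n| > B$ for $n \ge N_1$. For these $n$, \eqref{tn} shows that $j(n)$ is large at time $n$ and that $n$ is large at time $n+1$.

As $\J_{N_1}$ is finite, there is a time $N \ge N_1$ at which all its elements of the form $j(n)$, $n \ge N_1$, are large. The integers $N_1, \ldots, N-1$ are large at time $N$ as well. Thus the set $\K$ of indices that are large at time $N$ is $N$-complete. For $\alpha, \beta \in \K$, the numbers $|y(\alpha,N)|$ and $|y(\beta,N)|$ exceed $B \ge 1$, so \eqref{inv1} implies \eqref{region}.
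\end{proof}

\begin{proof}[Proof of Theorem~\ref{tracethm}]
Suppose $|t_n(E)| \to \infty$, and take $N$ and $\K$ from Lemma~\ref{enter}. Condition \eqref{region} consists of finitely many strict inequalities between continuous functions of the energy. It therefore holds on an open neighborhood $O$ of $E$. By Lemma~\ref{escape}, $|t_n| > 1$ on $O$ for all $n \ge N$. By Floquet theory, $O$ is disjoint from the spectrum of the periodic operator generated by the word $T_n$.

Place the origin in the middle of a copy of $T_n$. Since $T_n$ is a factor of $x$ and $q_n \to \infty$, a subsequence of these periodic sequences converges to some $\omega \in X$. The corresponding operators converge strongly to $H_\omega$. Hence $O \cap \Sigma = \emptyset$.

Conversely, let $E \notin \Sigma$. By Johnson's theorem \cite{j,z}, there are $C, \gamma > 0$ such that every $\omega \in X$ has a solution with $\|u\|_0 = 1$ and $\|u\|_l \le C e^{-\gamma l}$ for $l \ge 0$. Choose $\omega$ so that $[0,|w_{n+1}|]$ carries $w_{n+1}$. This word has period $q_n$ and length at least $2q_n - 1$. If $a$ is the last letter of $T_n$, the Cayley-Hamilton theorem therefore gives
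$$
U(0) = 2 t_n U(q_n) - M(a) U(2q_n - 1).
$$
It follows that $|t_n| \to \infty$.
\end{proof}

\section{Nested Palindromes and Absence of Eigenvalues}

In this section we prove our general result.

\begin{theorem}\label{mainthm}
Let $X$ be generated by a sequence with abundant palindromic prefixes, and let $f : \A \to \R$ be arbitrary. If $\omega \in X$ is not palindromic, then for $E \in \Sigma$ no non-zero solution tends to zero at both $+\infty$ and $-\infty$. In particular, $H_\omega$ has no eigenvalues.
\end{theorem}

Fix $\omega$ and $E$. Let $I = [p,r]$ be a palindromic interval and write $c = c(I)$. If $u$ is a solution, then $l \mapsto u(c+1-l)$ satisfies the difference equation at the sites $p+1, \ldots, r$. Hence there is a unique solution $R_I u$ with
$$
(R_I u)(l) = u(c+1-l), \quad p \le l \le r+1.
$$
We call the linear map $R_I$ on the two-dimensional space of solutions the \emph{reflection} of $I$. With $F = \left( \begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix} \right)$, the definition says that
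\begin{equation}\label{vector}
\mbox{the vector of $R_I u$ at $l \in I$ is $F\, U(c - l)$.}
\end{equation}
In particular, $R_I^2 = 1$. If $I$ carries $v$, then the matrix of $R_I$ in the coordinates $U(p)$ is $F M(v)$. Thus $\det R_I = -1$, and hence $\tr R_I = 0$.

\begin{lemma}\label{reflections}
Let $I \subseteq I'$ be palindromic intervals, and write $c = c(I)$, $c' = c(I')$.

\begin{itemize}

\item[{\rm (a)}] For $l \in I$, we have $\|R_I u\|_l = \|u\|_{c-l}$ and $\|R_I R_{I'} u\|_l = \|u\|_{l + c' - c}$.

\item[{\rm (b)}] The mirror image $c' - I$ is palindromic, and its reflection is $R_{I'} R_I R_{I'}$. If $c = c'$, then $R_I = R_{I'}$.

\item[{\rm (c)}] If $I$ and $I'$ carry $w_m$ and $w_n$, respectively, and share an endpoint, then $\tr (R_I R_{I'}) = 2 y(m,n)$.

\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{vector}, since $c - l \in I \subseteq I'$. For $l \in c' - I$, three applications of \eqref{vector} show that the vector of $R_{I'} R_I R_{I'} u$ at $l$ is $F\, U(2c' - c - l)$. As $c(c' - I) = 2c' - c$, this proves the first claim in (b). The second is immediate from \eqref{vector}.

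By (b), replacing $I$ with its mirror image does not change $\tr (R_I R_{I'})$. So in (c) we may assume that the intervals have the same left endpoint $p$. In the coordinates $U(p)$, the map $R_I R_{I'} = R_I^{-1} R_{I'}$ then has the matrix $(F G_m)^{-1} F G_n = G_m^{-1} G_n$.
\end{proof}

The following estimate is our substitute for Gordon's lemma. It holds for an arbitrary potential.

\begin{prop}\label{twopal}
Let $0 \in I \subseteq I'$, where $I$ and $I'$ are palindromic, and write $c = c(I)$, $c' = c(I')$. Then every solution obeys
$$
\max \{ \|u\|_c, \|u\|_{c'}, \|u\|_{c'-c} \} \ge \frac{\|u\|_0}{3 + |\tr (R_I R_{I'})|}.
$$
\end{prop}

\begin{proof}
Normalize $\|u\|_0 = 1$ and denote the maximum by $\delta > 0$. We may assume $\delta < 1$. Complete $u$ to a basis of the solution space that is orthonormal for $\|\cdot\|_0$. In this basis,
$$
R_I = \begin{pmatrix} a & g \\ b & -a \end{pmatrix}, \quad R_{I'} = \begin{pmatrix} a' & g' \\ b' & -a' \end{pmatrix}, \qquad bg = 1 - a^2, \quad b'g' = 1 - a'^2.
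$$
By Lemma~\ref{reflections}(a), the first columns of $R_I$, $R_{I'}$, and $R_I R_{I'}$ have norm at most $\delta$. Hence
$$
|a| \le \delta, \qquad |a'| \le \delta, \qquad |aa' + gb'| \le \delta,
$$
and so $|gb'| \le \delta + \delta^2$. On the other hand,
$$
(gb')(bg') = (1-a^2)(1-a'^2) \ge (1 - \delta^2)^2.
$$
It follows that
$$
|bg'| \ge \frac{(1-\delta^2)^2}{\delta + \delta^2} = \frac{1}{\delta} - 1 - \delta + \delta^2.
$$
Since $\tr (R_I R_{I'}) = bg' + (aa' + gb') + aa'$, we obtain
$$
|\tr (R_I R_{I'})| \ge \frac1\delta - 1 - 2\delta > \frac1\delta - 3,
$$
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Suppose $u$ is a non-zero solution that tends to zero at both ends. Take the intervals $I_n$ from Lemma~\ref{chain} and write $c_n = c(I_n)$. By Lemma~\ref{reflections}(c) and \eqref{tn}, we have $\tr (R_{I_n} R_{I_{n+1}}) = 2t_n$. Proposition~\ref{twopal} gives
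$$
\frac{\|u\|_0}{3 + 2|t_n|} \le \max \{ \|u\|_{c_n}, \|u\|_{c_{n+1}}, \|u\|_{c_{n+1} - c_n} \}.
$$
The right-hand side tends to zero, because $|c_n| \to \infty$ and $|c_{n+1} - c_n| = q_n \to \infty$. Thus $|t_n(E)| \to \infty$, and $E \notin \Sigma$ by Theorem~\ref{tracethm}. This proves the first assertion. The second follows since an eigenvalue lies in $\Sigma$ and has a real eigenfunction.
\end{proof}

\section{An Eigenvalue for a Palindromic Element}

In this section we show that the restriction on $\omega$ in Theorem~\ref{mainthm} cannot be dropped. The example uses an energy at which all the relevant matrices preserve or exchange two fixed directions. A similar structure underlies the unbounded trace orbits that Liu, Qu, and Yao found for the Thue-Morse potential \cite{lqy}.

\begin{prop}\label{example}
There are a sequence with abundant palindromic prefixes, a function $f$, and a palindromic $\omega \in X$ such that $H_\omega$ has an eigenvalue.
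\end{prop}

\begin{proof}
If $w$ is a palindrome and $v$ is a proper palindromic prefix of $w$, let $w * v$ be the palindrome made of two copies of $w$ that overlap in $v$. Put $C_0 = \varepsilon$, $P_{-1} = \mathtt{a}$, $P_0 = \mathtt{abcba}$, and for $m \ge 0$,
$$
C_{m+1} = P_m * C_m, \qquad Q_{m+1} = C_{m+1} * P_{m-1}, \qquad P_{m+1} = Q_{m+1} * P_m.
$$
Each of the palindromes $P_0, C_1, Q_1, P_1, C_2, \ldots$ is a prefix of the next and at least half as long. So their limit $x$ satisfies \eqref{abundant}. Its non-periodicity will follow once we have found an eigenvalue.

Write $|C_m| = 2\ell_m$ and note that $\ell_m \le 8^m$. Since $C_m$ is a central factor of $C_{m+1}$, there is a palindromic $\omega \in X$ in which $[-\ell_m, \ell_m]$ carries $C_m$ for every $m$. In $\omega$, the interval $[-\ell_m, \ell_{m+1}]$ carries $P_m$. For a palindromic prefix $v$ of $P_m$, write $I_m(v) = [-\ell_m, -\ell_m + |v|]$.

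Let $f(\mathtt{a}) = 0$, $f(\mathtt{b}) = -2$, $f(\mathtt{c}) = -4/3$, and $E = 0$. Let $\psi$ and $\chi$ be the solutions whose vectors at $0$ are $(1,-1)^T$ and $(1,1)^T$. The reflection about the center of $\omega$ sends $\psi$ to $-\psi$ and fixes $\chi$. Say that a palindromic interval has \emph{height} $h$ if its reflection sends $\psi$ to $\pm 3^{-h} \chi$, and hence $\chi$ to $\pm 3^h \psi$. By Lemma~\ref{reflections}(b):

\begin{itemize}

\item taking the mirror image about the center of $\omega$ preserves heights;

\item the mirror image of an interval of height $h$ within one of height $h'$ has height $2h' - h$;

\item concentric palindromic intervals have the same height.

\end{itemize}

We claim that $I_m(P_{m-1})$ and $I_m(P_m)$ have heights $h_{m-1}$ and $h_m$, where $h_m = 2^{m+1} - 1$. For $m = 0$ this follows from
$$
F M(\mathtt{a}) = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}, \qquad F M(\mathtt{abcba}) = \frac13 \begin{pmatrix} -5 & -4 \\ 4 & 5 \end{pmatrix}.
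$$
Assume the claim for $m$. The interval $I_{m+1}(P_m)$ equals $-I_m(P_m)$, so it has height $h_m$. The interval $I_{m+1}(Q_{m+1})$ is concentric with the mirror image of $I_m(P_{m-1})$ within $I_m(P_m)$, so it has height $2h_m - h_{m-1} = h_m + 2^m$. The interval $I_{m+1}(P_{m+1})$ is concentric with the mirror image of $I_{m+1}(P_m)$ within $I_{m+1}(Q_{m+1})$, so it has height $h_m + 2^{m+1} = h_{m+1}$. This proves the claim.

Now consider the chain
$$
I_m(P_m) \subset I_{m+1}(C_{m+1}) \subset I_{m+1}(Q_{m+1}) \subset I_{m+1}(P_{m+1}) \subset \cdots .
$$
Each interval is the union of the preceding one and its mirror image. Suppose that
\begin{equation}\label{supbounds}
\|\psi\|_l \le K \quad \mbox{and} \quad \|\chi\|_l \le 3^h K
\end{equation}
on one of these intervals. If the next interval is central, the same bounds hold on it. If the next interval has height $h' \ge h$, then Lemma~\ref{reflections}(a) gives $\|\psi\|_l \le 3^{h-h'} K$ and $\|\chi\|_l \le 3^{h'} K$ at its new points. So \eqref{supbounds} holds on it with $h'$ in place of $h$.

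Choose $K$ so that \eqref{supbounds} holds on $I_0(P_0)$ with $h = h_0$. In the steps leading to $Q_{m+1}$ and $P_{m+1}$ we have $h' - h = 2^m$. Hence
$$
\|\psi\|_l \le 3^{-2^m} K \quad \mbox{for } \ell_{m+1} < |l| \le \ell_{m+2},
$$
and $\psi \in \ell^2(\Z)$.
\end{proof}

\section{Applications to Arnoux-Rauzy Subshifts}

In this section we apply Theorem~\ref{mainthm} to AR subshifts and then examine their palindromic orbits.

Let $\A = \{1, \ldots, k\}$ with $k \ge 2$. A minimal subshift $X \subset \A^\Z$ is an AR subshift if, for every $n$, it has $(k-1)n+1$ factors of length $n$, exactly one of which is right-special and exactly one of which is left-special. The left-special factors are the prefixes of a sequence $x$, called the characteristic sequence. We use the following facts.

\begin{itemize}

\item The bispecial factors are the palindromic prefixes $w_n$ of $x$. They satisfy \eqref{abundant} with $n_0 = 1$ and are determined by the \emph{index sequence} $(i_n) \in \A^\N$ as follows: $j(n)$ is the largest $j < n$ with $i_j = i_n$, or the letter $i_n$ if there is no such $j$. The index sequences are exactly the sequences in which every letter occurs infinitely often. See \cite{rz} and \cite[Section~2]{dz}.

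\item The subshift has exactly $k$ palindromic factors of each odd length and exactly one of each even length \cite[Theorem~5.1]{dz}.

\item If a minimal subshift generates aperiodic potentials taking finitely many values, then none of the operators has absolutely continuous spectrum \cite{k,ls}.

\end{itemize}

Let $f : \A \to \R$ be non-constant. The potentials are then aperiodic. Indeed, every letter extends $x$ to the left, so two different potential values precede the same right half-line, which is impossible in a periodic orbit. Thus $H_\omega$ has purely singular continuous spectrum as soon as it has no eigenvalues.

\begin{theorem}\label{arthm}
Let $X$ be an AR subshift over $k$ symbols and let $f$ be non-constant. The palindromic elements of $X$ form exactly $k+1$ orbits. For every $\omega \in X$ outside these orbits, $H_\omega$ has purely singular continuous spectrum.
\end{theorem}

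\begin{proof}
The second assertion follows from Theorem~\ref{mainthm}. For the first, put
$$
n^+ = 1 + \min \{ m > n : i_m = i_n \}.
$$
Then $j(n^+ - 1) = n$. In other words, $w_{n^+}$ consists of two copies of $w_{n^+ - 1}$ that overlap in the central factor $w_n$.

By a \emph{branch} we mean a sequence $n, n^+, n^{++}, \ldots$ that starts either at $n = 1$, or at $n = m+1$ where $i_m$ is the first occurrence of some letter. Along each of these $k+1$ branches, the centered words $w_n$ converge to a palindromic element of $X$. One of these elements is symmetric about a point between two letters, and the others have the $k$ different letters at their centers. By the count of palindromic factors, there are no further palindromic elements up to shifts. The orbits are distinct because no element of $X$ has two centers.
\end{proof}

In particular, every AR subshift has almost surely no eigenvalues. For the following subshifts we can also remove the exceptional orbits.

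\begin{theorem}\label{allthm}
Let $X$ be an AR subshift over $k$ symbols and let $f$ be non-constant. Assume one of the following:

\begin{itemize}

\item[{\rm (i)}] Starting at arbitrarily late positions, the index sequence contains blocks $a_1^{m_1} \ldots a_r^{m_r}$ in which every letter occurs and every $m_s$ is at least $3$.

\item[{\rm (ii)}] We have $i_n \equiv n \pmod k$ for all large $n$.

\end{itemize}
Then $H_\omega$ has purely singular continuous spectrum for every $\omega \in X$.
\end{theorem}

For the proof, fix a branch $\mathcal{N}$. Let $\omega$ be the corresponding palindromic element, shifted so that $\omega_{c_*+1-l} = \omega_l$ with $c_* \in \{0,1\}$. For $n \in \mathcal{N}$, the word $w_n$ is carried by an interval $[p_n, r_n] \ni 0$ with $p_n + r_n = c_*$. The right-hand copy of $w_{n^+-1}$ inside the central $w_{n^+}$ begins at $p_n$. Hence
\begin{equation}\label{anchored}
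[p_n, p_n + |w_m|] \mbox{ carries } w_m \quad \mbox{for } n \le m < n^+.
\end{equation}

\begin{lemma}\label{runs}
If $i_{n-1} = i_n$ for infinitely many $n \in \mathcal{N}$, then $H_\omega$ has no eigenvalues.
\end{lemma}

\begin{proof}
Let $n$ be large and of this kind. Then $j(n) = n-1$, so $T_n = T_{n-1}$. Denote the length of this word by $q$. Since $j(n-1)$ is an integer, \eqref{doubling} gives $|w_{n-1}| \ge q$, and hence $|w_n| \ge 2q$. Thus $p_n \le -q$ and $r_n \ge q$. By \eqref{anchored}, the interval $[p_n, r_n + q]$ carries $w_{n+1}$, which has period $q$. So $[-q, 2q]$ carries a cube.

We now use Gordon's argument \cite{dp,g}. For any solution, the Cayley-Hamilton theorem gives
$$
U(2q) + U(0) = \tau\, U(q), \qquad U(q) + U(-q) = \tau\, U(0),
$$
where $\tau$ is the trace of the transfer matrix over one period. Using the first identity if $|\tau| \le 1$ and the second otherwise, we find that
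$$
\max \{ \|u\|_{-q}, \|u\|_q, \|u\|_{2q} \} \ge \tfrac12 \|u\|_0.
$$
As $q$ is arbitrarily large, no non-zero solution is square-summable.
\end{proof}

The sequences in (ii) have no runs, and they need a different argument.

\begin{lemma}\label{bonacci}
If $i_n \equiv n \pmod k$ for all large $n$, then $H_\omega$ has no eigenvalues.
\end{lemma}

\begin{proof}
For large $n$ we have $j(n) = n-k$ and $n^+ = n+k+1$, and $q_n = |w_n| - |w_{n-k}|$ is strictly increasing. Put $z_n = y(n,n+2)$. By \eqref{tn} and two applications of \eqref{recursion},
\begin{align*}
t_{n+1} & = y(n+1-k, n+1) = 2 t_n \, y(n+1-k, n) - t_{n-k}, \\
z_n & = 2 t_{n+1} t_n - y(n, n+1-k).
\end{align*}
Eliminating $y(n+1-k,n)$, we obtain
\begin{equation}\label{drift}
(1 - 4t_n^2) \, t_{n+1} = - t_{n-k} - 2 t_n z_n.
\end{equation}

Suppose that $E$ is an eigenvalue, with real eigenfunction $u$ and $\|u\|_0 = 1$. Let $R_*$ be the reflection about the center of $\omega$. It is the reflection of each interval $[p_n,r_n]$. Since eigenvalues are simple, $R_* u = \pm u$. In the orthonormal basis used in the proof of Proposition~\ref{twopal}, we therefore have
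$$
R_* = \begin{pmatrix} \pm 1 & g_* \\ 0 & \mp 1 \end{pmatrix}.
$$
If $I \ni 0$ is palindromic and $R_I$ has first column $(a,b)^T$, then $\tr (R_* R_I) = \pm 2a + g_* b$. By Lemma~\ref{reflections}(a),
\begin{equation}\label{smalltrace}
|\tr (R_* R_I)| \le (2 + |g_*|) \, \|u\|_{c(I)}.
\end{equation}

Let $n \in \mathcal{N}$ be large. By \eqref{anchored}, there are intervals $I_n' \subset I_n''$ with left endpoint $p_n$ that carry $w_{n+1}$ and $w_{n+2}$. They contain $0$, and
$$
c(I_n') = c_* + q_n, \qquad c(I_n'') = c_* + q_n + q_{n+1}.
$$
Lemma~\ref{reflections}(c) gives
$$
\tr (R_* R_{I_n'}) = 2t_n, \qquad \tr (R_* R_{I_n''}) = 2z_n, \qquad \tr (R_{I_n'} R_{I_n''}) = 2t_{n+1}.
$$
Both $c(I_n')$ and $c(I_n'')$ increase strictly with $n$. As $u \in \ell^2(\Z)$, \eqref{smalltrace} shows that
$$
\sum_{n \in \mathcal{N}} (t_n^2 + z_n^2) < \infty.
$$
Put $s_n = |t_{n+1}|$. The predecessor of $n$ in $\mathcal{N}$ is $n-k-1$, and for large $n \in \mathcal{N}$, \eqref{drift} yields
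$$
s_n \le \frac{s_{n-k-1} + t_n^2 + z_n^2}{1 - 4t_n^2}.
$$
Hence $s_n$ is bounded along $\mathcal{N}$. Proposition~\ref{twopal}, applied to $I_n' \subset I_n''$, now shows that
$$
\max \{ \|u\|_{c(I_n')}, \|u\|_{c(I_n'')}, \|u\|_{q_{n+1}} \} \ge \frac{1}{3 + 2 s_n}
$$
stays away from zero. This contradicts $u \in \ell^2(\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allthm}]
By Theorem~\ref{arthm}, we only have to consider the palindromic elements. Case (ii) is Lemma~\ref{bonacci}.

In case (i), consider one of the blocks, starting at a position $s \ge \min \mathcal{N}$. Let $n$ be the largest element of $\mathcal{N}$ with $n \le s$, so that $n^+ > s$. If $n = s$, then $n^+ = s+2$. If $n < s$, then $n^+ - 1$ is the first position in the block that holds the letter $i_n$, and one of the powers $a_l^{m_l}$ begins there. In both cases $i_{n^+ - 1} = i_{n^+}$. Since $s$ is arbitrarily large, Lemma~\ref{runs} applies.
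\end{proof}

The $k$-bonacci subshift has the index sequence $1, 2, \ldots, k, 1, 2, \ldots, k, \ldots$, and $k = 3$ is the Tribonacci case. It is linearly recurrent by \cite[Theorem~3.1]{dz}, so its spectrum is a Cantor set of Lebesgue measure zero by \cite{l}. Moreover, for an ergodic measure of full support on $\A^\N$, almost every sequence contains the word $1^3 2^3 \ldots k^3$ infinitely often. We arrive at the following:

\begin{coro}\label{allcoro}
{\rm (a)} For the Tribonacci subshift, and for every $k$-bonacci subshift, every non-constant $f$ and every $\omega \in X$ give an operator $H_\omega$ with purely singular continuous spectrum. This spectrum is a Cantor set of Lebesgue measure zero.

{\rm (b)} Let $\mu$ be an ergodic shift-invariant probability measure of full support on $\A^\N$. For $\mu$-almost every index sequence, $H_\omega$ has purely singular continuous spectrum for every non-constant $f$ and every $\omega \in X$.
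\end{coro}

\end{document}
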